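\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\pa}{\partial}
\newcommand{\ph}{\varphi}
\newcommand{\eps}{\varepsilon}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\DeclareMathOperator{\MA}{MA}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\FS}{FS}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\supp}{supp}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{thm}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{claim}{Claim}
\newtheorem{definition}{Definition}[section]
\newtheorem{example}{Example}
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

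\title[Lower Order Terms for Non-smooth Metrics]
{On the Lower Order Terms of the Bergman Kernel Expansion for Non-smooth Metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 32A25; Secondary: 32Q15, 32U15}
\keywords{Bergman kernel, asymptotic expansion, finite energy, K-energy}

\begin{document}
\maketitle
\tableofcontents

\section{Introduction}
Let $L$ be an ample line bundle over a compact connected complex manifold $M$ of dimension $n$. Write $dd^c=\frac{\sqrt{-1}}{2\pi}\pa\bar\pa$, and fix a smooth Hermitian metric $h_0$ on $L$ whose curvature $\omega_0$ is a K\"ahler form. A metric $h=h_0e^{-\ph}$ has curvature $\omega_\ph=\omega_0+dd^c\ph$. When this is positive, it is the K\"ahler form $\omega_g$ of a polarized metric $g$, with volume form $dV_g=\omega_g^n/n!$. The Bergman function of $g$ is
\[
B_m=\sum_i\|S_i\|^2_{h^m},
\]
where $\{S_i\}$ is a basis of $H^0(M,L^m)$, orthonormal with respect to $h^m$ and $dV_g$.

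The study of $B_m$ for large $m$ began with Tian~\cite{Tian}. The following expansion is due to Catlin~\cite{Cat} and Zelditch~\cite{Zel}, and the description of its coefficients is the main theorem of Lu~\cite{Lu}.

\begin{thm}[Catlin, Zelditch, Lu]
If $g$ is smooth, then $B_m\sim\sum_{j\geq0}a_jm^{n-j}$ in $C^\infty$, where $a_j$ is a universal polynomial of weight $j$ in the curvature and its covariant derivatives. With $\rho$ the scalar curvature,
\[
a_0=1,\qquad a_1=\tfrac12\rho,\qquad
a_2=\tfrac13\Delta\rho+\tfrac1{24}(|R|^2-4|Ric|^2+3\rho^2).
\]
\end{thm}

Lu also computed $a_3$, and Xu~\cite{Xu} later gave a closed formula for every $a_j$. For non-smooth metrics, the work done so far concerns the leading term. Berman and Berndtsson~\cite{BB} treated potentials with bounded Laplacian. Darvas, Lu and Rubinstein~\cite{DLR} treated potentials of finite energy. B\l ocki and Darvas~\cite{BD} proved weak convergence of the Bergman measures, taken with a fixed volume form, for all potentials of full mass.

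This paper determines how much regularity the lower order terms need. The coefficient $a_k$ contains $2k$ derivatives of $g$. We show that, in the sense of distributions, $k-1$ derivatives suffice and fewer do not.

\begin{definition}
For $k\geq1$, let $\cG_k$ be the set of polarized metrics with coefficients in the Sobolev space $W^{k-1,2}$ such that $\lambda^{-1}\omega_0\leq\omega_g\leq\lambda\omega_0$ for some $\lambda$. A sequence converges in $\cG_k$ if it converges in $W^{k-1,2}$ with a common $\lambda$.
\end{definition}

\begin{theorem}\label{A}
Let $k\geq1$.
\begin{enumerate}
\item For $j\leq k$, the map $g\mapsto a_j\,dV_g$ extends uniquely from smooth metrics to a sequentially continuous map from $\cG_k$ to distributions. For all $g\in\cG_k$ and $u\in C^\infty(M)$,
\[
\int_MuB_m\,dV_g=\sum_{j=0}^k\langle a_j\,dV_g,u\rangle\,m^{n-j}+o(m^{n-k}).
\]
\item If $0<s<k-1$, there are a polarized metric of class $C^s$ on an elliptic curve and a smooth function $u$ such that $\int uB_m\,dV_g$ is not of the form $\sum_{j<k}c_jm^{1-j}+O(m^{1-k})$ for any constants $c_j$.
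\end{enumerate}
\end{theorem}

Thus Lu's formulas for $a_2$ and $a_3$ hold in $\cG_2$ and $\cG_3$. The formula $a_1=\frac12\rho$ holds for every bounded measurable, uniformly positive metric, where
\begin{equation}\label{rho}
\langle\rho\,dV_g,u\rangle=\frac1{(n-1)!}\int_M\Big(u\,Ric(\omega_0)-\log\frac{\omega_g^n}{\omega_0^n}\;dd^cu\Big)\wedge\omega_g^{n-1}.
\end{equation}

The term $a_1$ survives well beyond bounded metrics. Let $\cE^1$ be the space of $\omega_0$-plurisubharmonic functions of finite energy; products of their curvature currents are taken in the non-pluripolar sense. Put $V=\int\omega_0^n$, $\MA(\ph)=\omega_\ph^n/V$ and $\Omega=\MA(0)$. Let $E$ be the Monge--Amp\`ere energy and $\cM:\cE^1\to(-\infty,+\infty]$ the K-energy. Both vanish at $0$, and at a smooth K\"ahler potential their differentials are $\MA(\ph)$ and $(\bar\rho-\rho)\MA(\ph)$, where $\bar\rho$ is the mean of $\rho$. The value $\cM(\ph)$ is finite exactly when the relative entropy $\Ent(\MA(\ph)|\Omega)$ is finite~\cite{BDL}.

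For $\ph\in\cE^1$ the integral $\int e^{-m\ph}\omega_\ph^n$ may diverge, so we pass to $L^m\otimes K_M$, whose sections need no volume form. Let $|S|^2$ be the function for which $|S|^2\Omega$ is the measure defined by a section $S$ and $h_0^m$. Since $\ph$ has zero Lelong numbers,
\[
H_m(\ph)(S,S)=\int_M|S|^2e^{-m\ph}\,\Omega
\]
is an inner product on $H^0(M,L^m\otimes K_M)$. With $N$ the dimension of this space and $\{S_i\}$ an orthonormal basis, put
\[
\beta_m(\ph)=\frac1N\sum_i|S_i|^2e^{-m\ph}\,\Omega,\qquad
\cL_m(\ph)=-\frac1N\log\frac{\det H_m(\ph)}{\det H_m(0)}.
\]
The differential of $\cL_m$ is $m\beta_m$. For smooth metrics the twist by $K_M$ changes the sign of $a_1$. The next theorem is the integrated form of that formula, and it has no regularity hypothesis at all.

\begin{theorem}\label{B}
For every $\ph\in\cE^1$,
\[
\lim_{m\to\infty}\big(\cL_m(\ph)-mE(\ph)\big)=\tfrac12\cM(\ph)\in(-\infty,+\infty].
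\]
If $\cM(\ph)<\infty$, then also $\Ent(\MA(\ph)|\beta_m(\ph))\to0$. In particular $\beta_m(\ph)\to\MA(\ph)$ in total variation.
\end{theorem}

For K\"ahler currents this expansion can be differentiated.

\begin{theorem}\label{C}
Let $\ph\in\cE^1$ have finite entropy, and suppose that $\omega_g=\omega_\ph\geq c\,\omega_0$ for some $c>0$. Then for all $u\in C^\infty(M)$,
\[
N\int_Mu\,\beta_m(\ph)=m^n\int_Mu\,dV_g-\tfrac12\langle\rho\,dV_g,u\rangle\,m^{n-1}+o(m^{n-1}),
\]
where $\rho\,dV_g$ is given by \eqref{rho}.
\end{theorem}

\begin{rem}
The regularity exponent in Theorem~\ref{A} is optimal, and Theorem~\ref{B} covers the whole domain of $E$. We do not know the weakest hypotheses for Theorem~\ref{C}.
\end{rem}

To prove Theorem~\ref{A} we smooth the metric by a heat flow and follow $\int uB_m\,dV_g$ along the flow. As in Dai, Liu and Ma~\cite{DLM}, we treat $1/\sqrt m$ as a continuous parameter. For Theorem~\ref{B} we find an exact identity between $\cL_m-mE$, a Chow norm and two nonnegative terms. We then prove sharp lower bounds for the first two quantities by convexity, using the twisted constant scalar curvature metrics of Chen and Cheng~\cite{CC} as base points. Theorem~\ref{C} rests on a cancellation: the derivative of order $n+2$ of $\cL_m$ in a smooth direction is bounded in $m$, however singular the K\"ahler current is.

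For smooth $\ph$, the expansion in Theorem~\ref{B} and the comparison with the Chow norm go back to Donaldson~\cite{Don}; see \cite{Ber,Eum} for complete expansions. The leading term $mE$ is due to Berman and Boucksom~\cite{BBo}, and to \cite{BF,DLR} for singular weights. Tangent line inequalities for these functionals appear in \cite{Li,BBGZ,BF,Zha}. The closest work is that of Hisamoto~\cite{His}, who combines them to approximate potentials of bounded entropy by Fubini--Study potentials, for a twisted bundle, with error $O(1/m)$. Our \S4 refines this kind of argument so as to identify the second term. In dimension one there are related results for Coulomb gases with more regular densities~\cite{AHM,LS}, and the method of cumulants comes from that subject~\cite{RV,AHM}. Zhou~\cite{Zho} showed that a second order expansion in $L^1$ cannot hold uniformly under a lower Ricci bound and non-collapsing.

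The paper is arranged in the following way. In \S2 we collect estimates for the Bergman projection. In \S3 we carry out the smoothing process and prove Theorem~\ref{A}(1). Theorems~\ref{B} and~\ref{C} are proved in \S4 and \S5. The computation behind Theorem~\ref{A}(2) is left to the Appendix.

\section{Localization of the Bergman Projection}
We work in two situations at once.
\begin{enumerate}
\item[(a)] On $M$, put $\theta=m\omega_0$ with $m$ large. Consider sections of $L^m$ or $L^m\otimes K_M$, with the $L^2$ norm given by $h_0$, $\omega_0$ and the weight $e^{-m\ph-f}$. Here $\ph\in\cE^1$, $\omega_\ph\geq\lambda^{-1}\omega_0$, and $f$ is measurable with $|f|\leq\lambda$.
\item[(b)] On $\C^n$, put $\theta=dd^c|z|^2$ and $dV_0=\theta^n/n!$. Consider functions, with the norm of $L^2(e^{-\Phi}dV_0)$. Here $\Phi=\phi+f$, $\lambda^{-1}\theta\leq dd^c\phi\leq\lambda\theta$ and $|f|\leq\lambda$. We call such a weight \emph{admissible}.
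\end{enumerate}
Let $P$ be the orthogonal projection onto the holomorphic sections. Forms are measured by $\theta$. The positive constants $C$ and $\delta$ depend only on $\lambda$ and the background data, and may change from line to line. Estimates like the next one are well known~\cite{Del,Lin}.

\begin{lemma}\label{agmon}
If $w$ is smooth, real and bounded, with $|dw|+|dd^cw|\leq\delta$, then
\[
\|e^wPS\|\leq C\|e^wS\|,\qquad\|e^w(1-P)S\|\leq C\|e^w\bar\pa S\|.
\]
\end{lemma}

{\bf Proof:} Let $Q$ be the projection for the norm $\|T\|_w=\|e^{-w}T\|$. The $L^2$ estimate of H\"ormander and Demailly~\cite{Dem} gives $\|(1-Q)T\|_w\leq C\|\bar\pa T\|_w$; the bounded function $f$ only affects the constant. Taking $T=e^{2w}S'$, we get
\[
\|e^wS'\|\leq\|Q(e^{2w}S')\|_w+C\|e^w\bar\pa S'\|+2C\delta\|e^wS'\|.
\]
The last term is absorbed when $\delta$ is small. For $S'=(1-P)S$ we have $Q(e^{2w}S')=0$. For $S'=PS$ we therefore have $Q(e^{2w}S')=Q(e^{2w}S)$, whose norm is at most $\|e^wS\|$.
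\qed

\medskip
For an admissible weight, let $\mathsf K_\Phi$ be the reproducing kernel and put
\[
K_\Phi(x,y)=\mathsf K_\Phi(x,y)e^{-(\Phi(x)+\Phi(y))/2}.
\]
Write $U_R$ for the ball $\{|z|<R\}$.

\begin{lemma}\label{kernel}
We have $|K_\Phi(x,y)|\leq Ce^{-\delta|x-y|}$. Suppose that $\Phi_0,\Phi_1$ are admissible and $v=\Phi_1-\Phi_0$ is bounded on $U_{2R}$, with $R$ large. Let $\chi$ be a cut-off function supported in $U_{2R}$, equal to $1$ on $U_R$, with $|d\chi|\leq1$. Then for $x,y\in U_{R/2}$,
\begin{multline}\label{resolvent}
K_{\Phi_1}(x,y)e^{v(y)/2}-K_{\Phi_0}(x,y)e^{-v(x)/2}\\
=2\int\chi\sinh(v/2)\,K_{\Phi_1}(x,\cdot)K_{\Phi_0}(\cdot,y)\,dV_0+O(e^{-\delta R}),
\end{multline}
where the implied constant also depends on the bound for $v$.
\end{lemma}

{\bf Proof:} If $S$ is holomorphic, then $|S|^2e^{-\phi+\lambda|z-x|^2}$ is subharmonic. Hence
\begin{equation}\label{mean}
|S(x)|^2e^{-\Phi(x)}\leq C\int_{|z-x|<1}|S|^2e^{-\Phi}dV_0.
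\end{equation}
By Lemma~\ref{agmon}, $P$ has norm at most $Ce^{-\delta|x-y|}$ between the unit balls about $y$ and $x$. Using \eqref{mean} in both variables gives the first assertion.

Next let $S=\chi\mathsf K_{\Phi_0}(\cdot,y)e^{-\Phi_0(y)/2}$. Then $\bar\pa S$ has bounded norm for $\Phi_1$ and vanishes on $U_R$. Apply Lemma~\ref{agmon} with a function $w$ that vanishes outside $U_R$ and is comparable to $R$ on $U_{R/2+1}$, and then apply \eqref{mean}. This gives
\[
\int\chi\,\mathsf K_{\Phi_1}(x,\cdot)\mathsf K_{\Phi_0}(\cdot,y)e^{-\Phi_1}dV_0
=\mathsf K_{\Phi_0}(x,y)+O(e^{-\delta R})e^{(\Phi_1(x)+\Phi_0(y))/2}.
\]
In the same way, the integral with $e^{-\Phi_0}$ in place of $e^{-\Phi_1}$ reproduces $\mathsf K_{\Phi_1}(x,y)$. Subtracting gives \eqref{resolvent}.
\qed

\begin{cor}\label{var}
\begin{enumerate}
\item Let $\Phi_s$ be admissible with a common $\lambda$ and $C^1$ in $s$, with $|\dot\Phi_s(z)|\leq C(1+|z|)^b$ for some $b\geq1$. Then $K=K_{\Phi_s}$ satisfies
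\begin{equation}\label{dK}
\dot K(x,y)=-\tfrac12\big(\dot\Phi(x)+\dot\Phi(y)\big)K(x,y)+\int K(x,\cdot)\,\dot\Phi\,K(\cdot,y)\,dV_0.
\end{equation}
\item Let $g\in\cG_1$. Suppose that on a coordinate ball $U_1$ we have $h=e^{-\phi}$ and $dV_g=e^{-f}dV_0$, where $\phi+f$ is admissible on $\C^n$. Then on $U_{1/4}$,
\[
B_m\,dV_g=\big(K_{m\phi+f}(x,x)+O(e^{-\delta\sqrt m})\big)dV_0.
\]
\end{enumerate}
\end{cor}

{\bf Proof:} For (1), apply \eqref{resolvent} to $\Phi_{s_0}$ and $\Phi_s$ with $R=|s-s_0|^{-1/b}$. The error is $o(|s-s_0|)$. Dominated convergence gives first the continuity of $K$ in $s$, and then \eqref{dK}.

For (2), dilate the coordinates by $\sqrt m$, which makes $m\phi+f$ admissible. The proof of \eqref{resolvent} uses only Lemma~\ref{agmon} and the local inequality \eqref{mean}. It therefore also compares the kernel of $M$ with that of $\C^n$, with $v=0$ and $2R=\sqrt m$.
\qed

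\section{The Smoothing Process}
In this section we prove Theorem~\ref{A}(1). Let $g\in\cG_k$. By a partition of unity we may assume that $u$ is supported in $U_{1/4}$, in a chart that contains $\overline{U_4}$ and trivializes $L$.

By elliptic regularity, the local potential $\phi'=-\log h$ is in $C^1\cap W^{k+1,2}$. Let $\chi\in C_c^\infty(U_4)$ equal $1$ on $U_3$. Let $\vartheta$ be a smooth convex function that vanishes on $[0,1]$ and has slope $1$ on $[4,\infty)$. For a large constant $A$, put
\[
\phi=\chi\phi'+A\vartheta(|z|^2),\qquad f=-\chi\log\det(g_{\alpha\bar\beta}).
\]
Then $\phi+f$ is admissible and Corollary~\ref{var}(2) applies. Moreover $\phi=A|z|^2+\text{const}+q$, where $q\in W^{k+1,2}$ and $f\in W^{k-1,2}$ have compact support. For $f$ we use that $L^\infty\cap W^{k-1,2}$ is stable under composition with smooth functions.

In this section $\Delta$ is the Euclidean Laplacian. Define
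\[
q_t=e^{t\Delta}q,\qquad f_t=e^{t\Delta}f,\qquad\phi_t=\phi-q+q_t,\qquad G_t=(\Delta q_t,f_t).
\]
The heat kernel is a probability density. So the weights $\phi_t+f_t$ are admissible with a common $\lambda$, and $G_t$ is uniformly bounded. By Plancherel's theorem,
\begin{equation}\label{heat}
\int_0^\infty\|\nabla^kG_t\|_{L^2}^2\,dt\leq C\|G_0\|^2_{W^{k-1,2}}.
\end{equation}
Write $r=1/\sqrt m$, which may now be any number in $(0,1]$, and put
\[
\Lambda(t,r)=r^{2n}\int u(x)K_{r^{-2}\phi_t+f_t}(x,x)\,dV_0(x).
\]
Our goal is to expand $\Lambda(0,r)$ to order $r^{2k}$. For fixed $r$, the weight at time $t$ converges boundedly and almost everywhere to the weight at time $0$. So $\Lambda$ is continuous at $t=0$, by \eqref{resolvent} with $R\to\infty$.

Fix $t>0$. For $x,z\in\C^n$ and $0\leq r\leq1$, put
\begin{align*}
\Phi_{x,r}(z)&=\int_0^1(1-s)\nabla^2\phi_t(x+srz)(z,z)\,ds+f_t(x+rz),\\
u_{x,r}(z)&=\int_0^1(1-s)\nabla^2u(x+srz)(z,z)\,ds,
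\end{align*}
and $K_{x,r}=K_{\Phi_{x,r}}$. For $r>0$, $\Phi_{x,r}(z)$ differs from $(r^{-2}\phi_t+f_t)(x+rz)$ by a real affine function of $z$, which does not affect $|K|$. The weights $\Phi_{x,r}$ are admissible with a common $\lambda$. They are smooth in $(x,r)$, with derivatives of polynomial growth in $z$. By Corollary~\ref{var}(1), $K_{x,r}$ is smooth in $(x,r)$ up to $r=0$. Thus $\Lambda(t,r)=\int u(x)K_{x,r}(0,0)\,dV_0(x)$ is smooth on $0\leq r\leq1$.

\begin{lemma}\label{flow}
Put $c_t(x,r)=\int u_{x,r}(z)|K_{x,r}(0,z)|^2dV_0(z)$ and
\[
X_t(r)=\int\Delta q_t\;c_t(\cdot,r)\,dV_0,\qquad Y_t(r)=\int\Delta f_t\;c_t(\cdot,r)\,dV_0.
\]
Then $\pa_t\Lambda=X_t(r)+r^2Y_t(r)$ for $t>0$.
\end{lemma}

{\bf Proof:} Let $K$ be the kernel of $r^{-2}\phi_t+f_t$. By \eqref{dK} and the identity $K(x,x)=\int|K(x,y)|^2dV_0(y)$,
\[
\pa_t\Lambda=r^{2n}\iint(r^{-2}\Delta q_t+\Delta f_t)(x)\big(u(y)-u(x)\big)|K(x,y)|^2dV_0(y)dV_0(x).
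\]
Substitute $y=x+rz$, so that $u(y)-u(x)=r\,du(x)z+r^2u_{x,r}(z)$. The linear term contributes nothing. Indeed $z_\alpha\mathsf K_{\Phi_{x,r}}(z,0)$ is a square integrable holomorphic function vanishing at $0$, so $\int z_\alpha|K_{x,r}(0,z)|^2dV_0=0$, and likewise for $\bar z_\alpha$.
\qed

\begin{prop}\label{tame}
For $0<t\leq1$ and $0\leq r\leq1$, the derivatives in $r$ of $X_t$ up to order $2k$, and of $Y_t$ up to order $2k-2$, are bounded by
\[
C\big(1+\|\nabla^kG_t\|^2_{L^2}\big).
\]
The constant depends only on $n$, $k$, $u$ and the constants $A$, $\lambda$.
\end{prop}

{\bf Proof:} By repeated use of \eqref{dK}, a derivative of $c_t$ in $(x,r)$ is a finite sum of integrals over points $z_0,z_1,\dots$ of products of
\begin{itemize}
\item one derivative of $u_{x,r}(z_0)$;
\item factors $\pa^l\Phi_{x,r}(z_i)$ with $l\geq1$, where $\pa^l$ is a derivative of order $l$ in $(x,r)$, and $z_i$ may also be the origin;
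\item kernels $K_{x,r}(z_i,z_j)$, along the edges of a connected graph containing the origin.
\end{itemize}
By Lemma~\ref{kernel}, the product of the kernels is at most $Ce^{-\delta\sum|z_i|}$, uniformly in $x$, $r$ and $t$. It is therefore enough to bound the integral in $x$, for fixed $z_i$, by a polynomial in the $|z_i|$.

A \emph{factor of order $l\geq1$} will mean an average over $s\in[0,1]$ of components of $\nabla^{l+2}q_t(x+srz_i)$, $\nabla^lf_t(x+rz_i)$, with coefficients polynomial in $s$ and $z_i$. Thus $\pa^l\Phi_{x,r}(z_i)$ has order $l$, and $\Delta f_t(x)$ has order $2$. The factor $\Delta q_t(x)$ is bounded, and we give it order $0$. In each term to be estimated, the orders add up to at most $2k$.

At most one factor has order $l>k$. If there is one, it is a sum of $x$-derivatives of order $l-k$ of factors of order $k$. Integrate by parts $l-k$ times in $x$; there is no boundary term, as $u$ has compact support. Derivatives falling on the kernels produce terms of the same form, and the other factors now have total order at most $(2k-l)+(l-k)=k$. So we may assume that every factor has order at most $k$, the total still being at most $2k$.

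For $1\leq l\leq k$, the Calder\'on--Zygmund and Gagliardo--Nirenberg inequalities give
\[
\|\nabla^{l+2}q_t\|_{L^{2k/l}}+\|\nabla^lf_t\|_{L^{2k/l}}
\leq C\|\nabla^lG_t\|_{L^{2k/l}}\leq C\|\nabla^kG_t\|_{L^2}^{l/k},
\]
since $G_t$ is bounded. By translation invariance, the same bound holds for a factor of order $l$ as a function of $x$, up to a polynomial in $|z_i|$. The factor involving $u$ is polynomially bounded in $L^1\cap L^\infty$ in $x$. H\"older's inequality finishes the proof.
\qed

\medskip
{\bf Proof of Theorem~\ref{A}(1).} By Lemma~\ref{flow},
\[
\Lambda(0,r)=\Lambda(1,r)-\int_0^1X_t(r)\,dt-r^2\int_0^1Y_t(r)\,dt.
\]
By Proposition~\ref{tame} and \eqref{heat}, the two integrals are of class $C^{2k}$ and $C^{2k-2}$ on $0\leq r\leq1$. Taylor's formula and Corollary~\ref{var}(2) give
\begin{equation}\label{taylor}
m^{-n}\int_MuB_m\,dV_g=\sum_{j=0}^{2k}\Lambda_j(g,u)\,m^{-j/2}+o(m^{-k}).
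\end{equation}

Suppose that $g^\nu\to g$ in $\cG_k$. After normalizing the potentials, $q^\nu\to q$ in $W^{k+1,2}$ and $f^\nu\to f$ in $W^{k-1,2}$, with common $A$ and $\lambda$. For each $t>0$ the smoothed data converge uniformly with all derivatives. At $r=0$ the kernel $K_{x,0}$ is Gaussian and depends continuously on $\nabla^2\phi_t(x)$. So the derivatives at $r=0$ of $\Lambda(1,r)$, $X_t$ and $Y_t$ converge. By \eqref{heat} applied to differences, the majorants in Proposition~\ref{tame} converge in $L^1(0,1)$. Hence $\Lambda_j(g^\nu,u)\to\Lambda_j(g,u)$.

Finally, smooth metrics are dense in $\cG_k$. To see this, mollify $\ph$ in charts and patch by a partition of unity. Since $\ph\in C^1$, the terms in which derivatives fall on the partition tend to zero uniformly, so the two-sided bounds persist.

For smooth $g$, Lu's theorem gives $\Lambda_{2j}=\int ua_j\,dV_g$ and $\Lambda_{2j+1}=0$. By continuity, the odd coefficients in \eqref{taylor} always vanish, and the even ones are the required extensions. They are distributions in $u$, being pointwise limits of distributions. The right side of \eqref{rho} is continuous on $\cG_1$, so it is the extension of $\rho\,dV_g$.
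\qed

\section{Proof of Theorem~\ref{B}}
Let $\cH$ be the space of smooth K\"ahler potentials, $d_1$ the Darvas metric on $\cE^1$, and
\[
F_m=\cL_m-mE.
\]
We begin by stating the known facts that we use.

\smallskip
(i) \cite{BBEGZ,Dar} For $\psi,\ph\in\cE^1$, put
\[
D(\psi,\ph)=E(\ph)-E(\psi)-\int_M(\ph-\psi)\MA(\ph)\geq0.
\]
Then $D(\psi,\ph)\leq C_nD(\ph,\psi)$ and $D(\psi,\ph)\leq C_n(D(\psi,\ph')+D(\ph',\ph))$. The functionals $E$ and $D$ are $d_1$-continuous. We have $D(\ph_j,\ph)\to0$ if and only if $\ph_j\to\ph$ in $d_1$ modulo constants. Every $\ph\in\cE^1$ is a decreasing limit, and hence a $d_1$-limit, of elements of $\cH$.

\smallskip
(ii) \cite{BDL,BBEGZ} For a smooth closed real $(1,1)$-form $\chi$, let $E^\chi$ be the functional with $E^\chi(0)=0$ and differential $(\tr_\ph\chi)\MA(\ph)$. Put $J_\chi=E^\chi-\bar\chi E$, where $\bar\chi$ is the mean of $\tr_\ph\chi$. Then $J_\chi$ is $d_1$-continuous on $\cE^1$, invariant under constants, and $|J_\chi|\leq C_\chi(1+D(0,\cdot))$. For $\psi\in\cH$ we have $D(\psi,\cdot)=J_{\omega_\psi}-J_{\omega_\psi}(\psi)$. The K-energy is lower semicontinuous, and
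\[
\cM(\ph)=\Ent(\MA(\ph)|\Omega)-J_{Ric(\omega_0)}(\ph).
\]

(iii) \cite{Chen,Dar,Bern} Any two points of $\cH$ are joined by a weak geodesic $\ph_s$, $0\leq s\leq1$, which is $C^1$ on $[0,1]\times M$, and $d_1(\ph_0,\ph_1)=\int|\dot\ph_0|\MA(\ph_0)$. Along it $E$ is affine, $E^\chi$ is convex for $\chi\geq0$, and $\cL_m$ is convex. The last statement is Berndtsson's theorem; see also \cite{BF,DLR}. Along smooth subgeodesics, $E$ and $E^\chi$ ($\chi\geq0$) are convex.

\smallskip
(iv) \cite{DLM,MM} For $\ph\in\cH$, in $C^\infty$ and uniformly on compact smooth families,
\[
\beta_m(\ph)=\Big(1+\frac{\bar\rho-\rho}{2m}+O(m^{-2})\Big)\MA(\ph).
\]
Integrating along $s\ph$ gives $F_m(\ph)\to\frac12\cM(\ph)$ for $\ph\in\cH$.

\smallskip
(v) \cite[\S4]{CC} If $\chi$ is a K\"ahler form and $\cM+J_\chi\geq\delta D(0,\cdot)-C$ on $\cH$ for some $\delta>0$, then $\cM+J_\chi$ has a critical point in $\cH$.

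\smallskip
Fix $\ph\in\cE^1$. For each $t\geq1$ choose $\psi_t\in\cH$ with $D(\psi_t,\ph)\leq t^{-2}$. For a smooth closed form $\gamma\geq0$, write $\cM_\gamma=\frac12\cM+J_\gamma$.

\begin{lemma}\label{base}
For large $t$, the functional $\cM_\gamma+tD(\psi_t,\cdot)$ has a critical point $\ph_t\in\cH$. Its critical value $v_t$ satisfies $\liminf_{t\to\infty}v_t\geq\cM_\gamma(\ph)$.
\end{lemma}

{\bf Proof:} The entropy is nonnegative and $D(0,\psi_t)$ is bounded. So (i) and (ii) give $\cM_\gamma\geq-C(1+D(\psi_t,\cdot))$, with $C$ independent of $t$. For $t\geq2C$ the functional is at least $\frac t2D(\psi_t,\cdot)-C$. Hence (v) applies with $\chi=2\gamma+2t\omega_{\psi_t}$.

If $v_t$ is bounded above along a sequence $t\to\infty$, then $D(\psi_t,\ph_t)\to0$ along it. So $\ph_t\to\ph$ modulo constants. Since $v_t\geq\cM_\gamma(\ph_t)$, lower semicontinuity gives the result.
\qed

\begin{prop}\label{low1}
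We have $\liminf_{m\to\infty}F_m(\ph)\geq\frac12\cM(\ph)$.
\end{prop}

{\bf Proof:} Use Lemma~\ref{base} with $\gamma=0$, and fix $t$. By (iii), $F_m+tD(\psi_t,\cdot)$ is convex along the geodesic from $\ph_t$ to any $\ph'\in\cH$. Its initial slope is the integral of the initial velocity against
\[
m\big(\beta_m(\ph_t)-\MA(\ph_t)\big)+t(\tr_{\ph_t}\omega_{\psi_t}-n)\MA(\ph_t).
\]
By (iv) and the equation for $\ph_t$, this measure is $O(1/m)\MA(\ph_t)$. Therefore
\[
F_m(\ph')+tD(\psi_t,\ph')\geq F_m(\ph_t)+tD(\psi_t,\ph_t)-\frac{C_t}m\,d_1(\ph_t,\ph').
\]
Let $\ph'$ decrease to $\ph$. By monotone convergence, the inequality holds with $\ph'=\ph$. Letting $m\to\infty$ gives $\liminf F_m(\ph)\geq v_t-1/t$. Now let $t\to\infty$.
\qed

\medskip
This proves Theorem~\ref{B} when the entropy is infinite. From now on assume that $\mu=\MA(\ph)$ has finite entropy. Choose $a>0$ with
\[
\gamma=Ric(\omega_0)+a\omega_0>0,
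\]
and put $p=m+a$. For an inner product $H$ with orthonormal basis $\{S_i\}$, define
\[
\FS(H)=\frac1p\log\Big(\frac1N\sum_i|S_i|^2\Big),\qquad
Z_m(H)=pE(\FS(H))+\frac1N\log\frac{\det H}{\det H_m(0)}.
\]
The metric $|\cdot|^2$ has curvature $m\omega_0-Ric(\omega_0)<p\,\omega_0$. So $\FS(H)\in\cH$ once $L^m\otimes K_M$ is globally generated. Write $\hat\ph_m=\FS(H_m(\ph))$.

\begin{lemma}\label{identity}
We have
\[
F_m(\ph)+Z_m(H_m(\ph))+pD(\hat\ph_m,\ph)+\Ent(\mu|\beta_m(\ph))=\tfrac12\cM(\ph)+\cM_\gamma(\ph).
\]
\end{lemma}

{\bf Proof:} Since $\beta_m(\ph)=e^{p\hat\ph_m-m\ph}\Omega$, the definitions give
\begin{align*}
F_m(\ph)+Z_m(H_m(\ph))&=pE(\hat\ph_m)-mE(\ph),\\
pD(\hat\ph_m,\ph)&=pE(\ph)-pE(\hat\ph_m)+p\int(\hat\ph_m-\ph)\,\mu,\\
\Ent(\mu|\beta_m(\ph))&=\Ent(\mu|\Omega)-\int(p\hat\ph_m-m\ph)\,\mu.
\end{align*}
The sum is $\Ent(\mu|\Omega)+aD(0,\ph)$, which equals $\cM(\ph)+J_\gamma(\ph)$ by (ii).
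\qed

\begin{prop}\label{low2}
We have
\[
\liminf_{m\to\infty}\Big(Z_m(H_m(\ph))+\frac p2D(\hat\ph_m,\ph)\Big)\geq\cM_\gamma(\ph).
\]
\end{prop}

{\bf Proof:} Use Lemma~\ref{base} with the present $\gamma$, and fix $t$. Constants may depend on $t$ and $\ph$, but not on $m$. Choose an $H_m(\ph_t)$-orthonormal basis $\{S_i\}$ in which $H_m(\ph)$ is diagonal, with entries $e^{\tau_i}$. Since $\ph\leq\ph_t+C$, we have $\tau_i\geq-Cm$. By Proposition~\ref{low1}, $\frac1N\sum\tau_i=\cL_m(\ph_t)-\cL_m(\ph)\leq Cm$. Hence
\begin{equation}\label{tau}
\frac1N\sum_i|\tau_i|\leq Cm.
\end{equation}
Let $H^s$ be diagonal with entries $e^{s\tau_i}$, and put
\[
y_s=\FS(H^s),\qquad W(s)=Z_m(H^s)+tD(\psi_t,y_s).
\]
The path $y_s$ is a smooth subgeodesic. Up to an affine function of $s$, we have $W(s)=(p-tn)E(y_s)+tE^{\omega_{\psi_t}}(y_s)$. So $W$ is convex for large $m$.

Write $\beta=\beta_m(\ph_t)$. Since $\dot y_0=-\frac1p\sum\tau_i|S_i|^2/\sum|S_i|^2$, we have
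\[
p\int\dot y_0\,\beta=-\frac1N\sum_i\tau_i,\qquad\int|\dot y_0|\,\beta\leq C,
\]
the second by \eqref{tau}. Thus $W'(0)=\int\dot y_0\,\nu_m$, where
\[
\nu_m=p\big(\MA(y_0)-\beta\big)+t(\tr_{y_0}\omega_{\psi_t}-n)\MA(y_0).
\]
By (iv), in $C^\infty$,
\begin{equation}\label{y0}
p(y_0-\ph_t)=\log\frac{\MA(\ph_t)}\Omega-a\ph_t+O(1/m).
\end{equation}
Apply $\tr_{\ph_t}dd^c$ to the main term. With $\rho$ the scalar curvature of $\omega_{\ph_t}$, the result is $\bar\rho-\rho+\tr_{\ph_t}\gamma-\bar\gamma$. Using (iv) once more, we find that uniformly on $M$,
\[
\frac{\nu_m}\beta\to\tfrac12(\bar\rho-\rho)+\tr_{\ph_t}\gamma-\bar\gamma+t(\tr_{\ph_t}\omega_{\psi_t}-n).
\]
The limit vanishes by the equation for $\ph_t$. Hence $W'(0)\to0$ and $W(1)\geq W(0)-o(1)$.

Now apply Lemma~\ref{identity} to the smooth potential $\ph_t$. By (iv) and \eqref{y0}, the third and fourth terms tend to zero and the first tends to $\frac12\cM(\ph_t)$. So $Z_m(H^0)\to\cM_\gamma(\ph_t)$ and $W(0)\to v_t$. On the other hand, (i) gives for large $m$
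\[
W(1)=Z_m(H_m(\ph))+tD(\psi_t,\hat\ph_m)\leq Z_m(H_m(\ph))+\frac{C_n}t+\frac p2D(\hat\ph_m,\ph).
\]
Let $m\to\infty$ and then $t\to\infty$.
\qed

\medskip
{\bf Proof of Theorem~\ref{B}.} By Lemma~\ref{identity}, the four quantities
\begin{gather*}
F_m(\ph)-\tfrac12\cM(\ph),\qquad Z_m(H_m(\ph))+\tfrac p2D(\hat\ph_m,\ph)-\cM_\gamma(\ph),\\
\tfrac p2D(\hat\ph_m,\ph),\qquad\Ent(\mu|\beta_m(\ph))
\end{gather*}
add up to zero. The last two are nonnegative. The first two have nonnegative lower limits by Propositions~\ref{low1} and~\ref{low2}. So all four tend to zero. Convergence in total variation follows from Pinsker's inequality.
\qed

\section{The $a_1$ Term of a K\"ahler Current}
In this section $k=n+2$, and $P$ is the projection for $H_m(\ph)$, where $\ph\in\cE^1$ and $\omega_\ph\geq\lambda^{-1}\omega_0$. For a bounded function $v$, let $T(v)$ be the operator $PvP$ on $H^0(M,L^m\otimes K_M)$. The cumulant of smooth complex functions $u_1,\dots,u_k$ is
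\[
\kappa(u_1,\dots,u_k)=\frac{\pa^k}{\pa t_1\cdots\pa t_k}\Big|_{t=0}\log\det T\big(e^{\sum t_ju_j}\big).
\]
It is symmetric and multilinear, and it commutes with complex conjugation. It is a linear combination, with universal coefficients, of traces $\tr(Pv_1Pv_2\cdots Pv_l)$, where the $v_i$ are the products of the $u_j$ over the blocks of a partition of $\{1,\dots,k\}$.

\begin{prop}\label{cumulant}
We have $|\kappa(u_1,\dots,u_k)|\leq CNm^{-k}$, with $C$ independent of $m$ and depending on $\ph$ only through $\lambda$.
\end{prop}

All estimates in the proof are uniform in $\ph$ in this sense. We need two lemmas.

\begin{lemma}\label{holo}
If $u_i$ is holomorphic or antiholomorphic near $\supp u_j$ for some $i\neq j$, then $\kappa(u_1,\dots,u_k)=O(Ne^{-\delta\sqrt m})$. The estimate is uniform when the neighborhood and the support are fixed and the $C^1$ norms are bounded.
\end{lemma}

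{\bf Proof:} We may assume that $u_1$ is holomorphic near $\supp u_2$. Put $v=\exp\sum_{j\geq2}t_ju_j$. The derivative of $\log\det$ in $t_1$ at $t_1=0$ is
\[
\tr\big(T(v)^{-1}T(vu_1)\big)=\tr T(u_1)+\tr\big(T(v)^{-1}Pv(1-P)u_1P\big).
\]
Hence $\kappa$ is a combination of traces of operators $A\,u_2\,A'(1-P)u_1P$, where $A$ and $A'$ are products of $P$ and of multiplications by the $u_j$.

Let $w_0$ be a smooth function equal to $1$ on $\supp u_2$ and to $0$ on $\supp\bar\pa u_1$. Put $w=\delta'\sqrt m\,w_0$ with $\delta'$ small. By Lemma~\ref{agmon}, the operators $e^wA'e^{-w}$ and $e^w(1-P)u_1P$ are bounded. Also $|u_2e^{-w}|\leq Ce^{-\delta'\sqrt m}$. As $P$ has rank $N$, the lemma follows.
\qed

\begin{lemma}\label{alt}
A multilinear form $Q(\eta_2,\dots,\eta_k)$ on $(\C^n)^{k-1}$ that vanishes whenever $\eta_2+\cdots+\eta_k=0$ is zero.
\end{lemma}

{\bf Proof:} We have $\sum_{j<k}Q(\eta_2,\dots,\eta_{k-1},\eta_j)=0$. The terms have different multidegrees, so each of them vanishes. Thus $Q$ changes sign under every transposition $(j\,k)$, and so is alternating. It has $n+1$ arguments in $\C^n$.
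\qed

\medskip
{\bf Proof of the Proposition:} We may assume that $u_1$ is supported in a small chart $U$. Extend its coordinates to a smooth map $z:M\to\C^n$. For $\xi_j=(\zeta_j,\eta_j)\in\C^n\times\C^n$, put $e_{\xi_j}=\exp(\zeta_j\cdot z+\eta_j\cdot\bar z)$. For $v\in C_c^\infty(U)$, consider the entire function of $\xi=(\xi_2,\dots,\xi_k)$
\[
\sigma_v(\xi)=\kappa\big(v\,e_{-\xi_2-\cdots-\xi_k},e_{\xi_2},\dots,e_{\xi_k}\big)=\sum_\alpha\mu_\alpha(v)\,\xi^\alpha.
\]

\emph{Step 1: Taylor expansion.} In each trace making up $\sigma_v$, the exponentials multiply to $1$. So the trace can be rewritten as that of a product of $v$ and of operators $e_{\xi'}Pe_{-\xi'}$, where each $\xi'$ is plus or minus a partial sum of the $\xi_j$. By Lemma~\ref{agmon},
\[
|\sigma_v(\xi)|\leq CN\sup|v|
\]
for $|\xi|\leq\delta\sqrt m$. The same bound is clear on the real subspace $\Xi=\{\eta_j=-\bar\zeta_j\}$, where $|e_{\xi_j}|=1$. By Cauchy's inequalities, $|\mu_\alpha(v)|\leq C_\alpha Nm^{-|\alpha|/2}\sup|v|$, and on all of $\Xi$
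\[
\Big|\sigma_v(\xi)-\sum_{|\alpha|<2k}\mu_\alpha(v)\xi^\alpha\Big|\leq CN|\xi|^{2k}m^{-k}\sup|v|.
\]

By Lemma~\ref{holo}, changing $u_j$ ($j\geq2$) away from $\supp u_1$ has an exponentially small effect. So we may take $u_j=\tilde u_j\circ z$ with $\tilde u_j\in C_c^\infty(\C^n)$. Write the $\tilde u_j$ as Fourier integrals, and use the last estimate with $v=u_1e_{\xi_2+\cdots+\xi_k}$. For any $u_1\in C_c^\infty(U)$ we obtain
\begin{equation}\label{jet}
\kappa(u_1,\dots,u_k)=\sum_{|\alpha|<2k}\mu_\alpha\Big(u_1\prod_{j\geq2}\pa^{\alpha_j}u_j\Big)+O(Nm^{-k}),
\end{equation}
where $\pa=(\pa_z,\pa_{\bar z})$. The error is uniform when the $u_j$ range over bounded sets of smooth functions and $\supp u_1$ stays in a compact subset of $U$. It remains to prove that for each fixed $v\in C_c^\infty(U)$,
\begin{equation}\label{goal}
\mu_\alpha(v)=O(Nm^{-k}),\qquad|\alpha|<2k.
\end{equation}

\emph{Step 2: the last $k-1$ arguments.} By Lemma~\ref{holo}, $\sigma_v$ is exponentially small on the unit ball of each subspace $\zeta_j=0$ or $\eta_j=0$. So \eqref{goal} holds unless $\xi^\alpha$ contains a component of every $\zeta_j$ and of every $\eta_j$. We discard all other monomials. Those that remain have bidegree
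\[
(k-1,k-1),\qquad(k,k-1)\qquad\text{or}\qquad(k-1,k)
\]
in $(\zeta,\eta)$. If the degree in $\eta$ is $k-1$, the monomial is multilinear in $\eta_2,\dots,\eta_k$, and similarly for $\zeta$.

\emph{Step 3: the first argument.} Let $\chi\in C_c^\infty(U)$ equal $1$ near $\supp v$. Apply \eqref{jet} to
\[
u_1=\chi e_{-\xi_2-\cdots-\xi_k},\qquad u_2=ve_{\xi_2},\qquad u_j=e_{\xi_j}\quad(j\geq3).
\]
The sum in \eqref{jet} becomes the polynomial
\[
\Pi(\xi)=\sum_\alpha\mu_\alpha\big((\xi_2+\pa)^{\alpha_2}v\big)\prod_{j\geq3}\xi_j^{\alpha_j}.
\]
If $\sum\eta_j=0$, then $u_1$ is holomorphic near $\supp u_2$. By Lemma~\ref{holo}, $\Pi=O(Nm^{-k})$ on the unit ball of this subspace. The same then holds for each bihomogeneous part of $\Pi$.

The part of bidegree $(k,k-1)$ is $\sum\mu_\alpha(v)\xi^\alpha$, summed over that bidegree, and it is multilinear in the $\eta_j$. By Lemma~\ref{alt}, restriction to $\sum\eta_j=0$ is injective on the finite dimensional space of such polynomials. This proves \eqref{goal} in bidegree $(k,k-1)$. The subspace $\sum\zeta_j=0$ gives bidegree $(k-1,k)$ in the same way.

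The part of $\Pi$ of bidegree $(k-1,k-1)$ is $\sum\mu_\alpha(v)\xi^\alpha$ over that bidegree, plus terms whose coefficients are multiples of $\mu_\alpha(\pa v)$ with $|\alpha|=2k-1$. The latter have just been bounded. A last use of Lemma~\ref{alt} completes the proof of \eqref{goal}.
\qed

\medskip
{\bf Proof of Theorem~\ref{C}.} We may take $u$ real. On a small interval $|\eps|\leq\eps_0$, the potentials $\ph+\eps u$ lie in $\cE^1$ and have curvature at least $\frac c2\omega_0$. Since $\pm dd^cu\leq C\omega_\ph$,
\begin{equation}\label{poly}
\MA(\ph+\eps u)=(1+\eps b_1+\cdots+\eps^nb_n)\MA(\ph)
\end{equation}
with bounded functions $b_j$. In particular these potentials have finite entropy. By Theorem~\ref{B},
\[
\Psi_m(\eps):=F_m(\ph+\eps u)\to\tfrac12\cM(\ph+\eps u).
\]
The function $E(\ph+\eps u)$ is a polynomial of degree at most $n+1=k-1$. Hence
\[
\Psi_m^{(k)}(\eps)=-\frac{(-m)^k}N\kappa(u,\dots,u),
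\]
with the cumulant taken at $\ph+\eps u$. By Proposition~\ref{cumulant}, this is bounded uniformly in $m$ and $\eps$. A pointwise convergent sequence with bounded $k$-th derivatives converges in $C^{k-1}$. Therefore
\[
m\int_Mu\big(\beta_m(\ph)-\MA(\ph)\big)=\Psi_m'(0)\to\frac12\frac d{d\eps}\Big|_{\eps=0}\cM(\ph+\eps u).
\]
By \eqref{poly} we may differentiate the entropy under the integral sign. Since $b_1\MA(\ph)=nV^{-1}dd^cu\wedge\omega_\ph^{n-1}$ has total mass zero, (ii) of \S4 gives
\[
\frac d{d\eps}\Big|_{\eps=0}\cM(\ph+\eps u)=\bar\rho\int_Mu\MA(\ph)-\frac{n!}V\langle\rho\,dV_g,u\rangle.
\]
By Riemann--Roch, $N=\frac V{n!}m^n\big(1-\frac{\bar\rho}{2m}+O(m^{-2})\big)$. Multiplying by $N$ gives the theorem.
\qed

\begin{example}
Let $n=1$, and let $g$ be a polarized metric comparable to $|z|^{2b-2}|dz|^2$ near a point $x_0$, with $0<b<1$, and smooth elsewhere. Theorem~\ref{C} applies. If $g$ is flat near $x_0$, with cone angle $2\pi b$, then the second term of $N\beta_m$ near $x_0$ is the point mass $-\frac12(1-b)\delta_{x_0}$.
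\end{example}

\section{Appendix}
Here we prove Theorem~\ref{A}(2), so $k\geq2$. On $\C$ put $x=2\operatorname{Re}z$ and $y=\operatorname{Im}z$. Let $M$ be the elliptic curve on which $x$ has period $10$ and $y$ has period $2\pi$. The potential $x^2/2$ defines a polarization of degree $10$. We take
\[
\phi=\tfrac12x^2+\eta(x),\qquad g=\phi''=1+\eta''>0,
\]
where $\eta$ is supported in $(-1,1)$ and extended periodically. Then $dV_g=\frac1{2\pi}g\,dx\,dy$. Fix a smooth periodic function $u(x)$ equal to $x^2$ on $[-2,2]$. For smooth $\eta$ put $A_k(\eta)=\int ua_k\,dV_g$. The proof is divided into three claims.

\begin{claim}\label{c1}
There is a Laurent polynomial $c$ such that
\[
A_k(\eta)=\int\Big(c(g)\big(g^{(k-1)}\big)^2+Q\Big)dx.
\]
Here $Q$ is a sum of terms $c'(g)\prod g^{(l_i)}$, with $c'$ a Laurent polynomial, at least three factors $g^{(l_i)}$, $1\leq l_i\leq k-1$ and $\sum l_i=2k-2$.
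\end{claim}

{\bf Proof:} The theta functions $\sum_{j\in l+10m\Z}e^{jz-j^2/4m}$, $0\leq l<10m$, form an orthogonal basis of $H^0(M,L^m)$. Integrating in $y$ and unfolding in $x$, we get
\[
\int uB_m\,dV_g=\sum_{l=0}^{10m-1}\langle u\rangle_{l/m},
\]
where $\langle\cdot\rangle_\xi$ is the mean for the measure $e^{m(\xi x-\phi)}g\,dx$ on $\R$. By Laplace's method, $\langle u\rangle_\xi$ has an expansion in $1/m$ with smooth periodic coefficients. These depend only on the jets of $u$ and $\phi$ at the point where $\phi'(x)=\xi$. Riemann sums of smooth periodic functions converge faster than any power. So $A_k$ is the integral over a period of the coefficient of $m^{-k}$.

This integral vanishes for $\eta=0$, and the coefficient depends on $\eta$ only for $|\xi|\leq1$. We may therefore subtract the case $\eta=0$, replace $u$ by $x^2$, and regard $\eta$ as compactly supported on $\R$. Put
\[
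W(\xi)=\log\int\sqrt{\frac m{2\pi}}\,e^{-m(x-\xi)^2/2-m\eta}(1+\eta'')\,dx.
\]
Then $\langle x^2\rangle_\xi=(\xi+W'/m)^2+1/m+W''/m^2$. Hence $A_k$ is the coefficient of $m^{-k}$ in
\begin{equation}\label{W}
\int\Big(\frac{W'^2}{m^2}-\frac{2W}m\Big)d\xi.
\end{equation}
Laplace's method gives $W/m\sim\sum w_jm^{-j}$, where $w_0'=x-\xi$ and $w_1=\frac12\log g$. For $j\geq2$, $w_j$ is a polynomial in $g^{\pm1},g',g'',\dots$ with $2j-2$ derivatives in each monomial. All of these are evaluated at the point where $\phi'(x)=\xi$, so that $d\xi=g\,dx$. Integrating the terms with $w_0'$ by parts, we find
\[
A_k=-2\int w_k\,dx+\sum_{j=1}^{k-1}\int\frac{dw_j}{dx}\frac{dw_{k-j}}{dx}\frac{dx}g.
\]
Every monomial here has $2k-2$ derivatives. Integrate by parts until no factor carries more than $k-1$ of them.
\qed

\begin{claim}\label{c2}
With $j=k+1$,
\[
c(1)=\frac{(-1)^j}{j!}\,(1-8j+6j^2-j^3)\neq0.
\]
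\end{claim}

{\bf Proof:} By Claim~\ref{c1}, the part of $A_k$ quadratic in $\eta$ is $c(1)\int(\eta^{(k+1)})^2dx$. Expand $e^W=1+W_1+W_2+\cdots$ in powers of $\eta$. Let $\zeta$ be the variable of the unitary Fourier transform, and put $\tau=\zeta^2/m$. Then
\[
\widehat{W_1}=-m(1+\tau)e^{-\tau/2}\hat\eta,\qquad\int W_2\,d\xi=m^2\int(\tfrac12+\tau)|\hat\eta|^2d\zeta.
\]
The quadratic part of \eqref{W} is therefore
\[
\int\Big(\frac{W_1'^2}{m^2}+\frac{W_1^2}m-\frac{2W_2}m\Big)d\xi
=m\int\big((1+\tau)^3e^{-\tau}-1-2\tau\big)|\hat\eta|^2d\zeta.
\]
Laplace expansions may be differentiated with respect to parameters. So $c(1)$ is the coefficient of $\tau^j$ in $(1+\tau)^3e^{-\tau}$, which is the stated number. The integer $1-8j+6j^2-j^3$ is congruent to $1$ modulo $j$, so it is not zero.
\qed

\medskip
For $k=2$ this gives $c(1)=-\frac23$, in agreement with Lu's formula, which reads $a_2=\frac13\Delta\rho$ on a curve.

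Fix $0<s<k-1$. Let $\mathcal U$ be an open ball about $0$ in the closure of $C_c^\infty(-1,1)$ in $C^{s+2}$. Take it so small that $g>0$ and $c(g)\neq0$ for all $\eta\in\mathcal U$.

\begin{claim}\label{c3}
The functional $A_k$ is unbounded on $C_c^\infty(-1,1)\cap\mathcal U'$ for every nonempty open set $\mathcal U'\subset\mathcal U$.
\end{claim}

{\bf Proof:} Take $\eta_0\in C_c^\infty(-1,1)\cap\mathcal U'$, a nonzero real $\chi\in C_c^\infty(-1,1)$, and $s<s'<k-1$. Put
\[
\eta_\nu=\eta_0+\nu^{-s'-2}\chi(x)\cos\nu x.
\]
Then $\eta_\nu\to\eta_0$ in $C^{s+2}$ as $\nu\to\infty$, and $g^{(l)}=O(1+\nu^{l-s'})$. For each term of $Q$ we have $\sum\max(l_i-s',0)<2(k-1-s')$. Indeed, the sum is at most $2k-2-3s'$ if three or more of the $l_i$ exceed $s'$, at most $2k-3-2s'$ if two do, and at most $k-1-s'$ otherwise. Hence
\[
A_k(\eta_\nu)=\Big(\frac12\int c(1+\eta_0'')\chi^2dx+o(1)\Big)\nu^{2(k-1-s')},
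\]
which is unbounded.
\qed

\medskip
{\bf Proof of Theorem~\ref{A}(2).} Choose $b_1,\dots,b_{k+1}$ with $\sum_ib_ii^{-j}=\delta_{jk}$ for $0\leq j\leq k$, and put
\[
R_m(\eta)=m^k\sum_{i=1}^{k+1}\frac{b_i}{im}\int uB_{im}\,dV_g.
\]
Each $R_m$ is continuous on $\mathcal U$, and $R_m(\eta)\to A_k(\eta)$ for smooth $\eta$. If every $\eta\in\mathcal U$ had an expansion of the form stated in the theorem, then $\sup_m|R_m(\eta)|$ would be finite for every $\eta\in\mathcal U$. By Baire's theorem, the $R_m$ would be uniformly bounded on a nonempty open subset of $\mathcal U$. This contradicts Claim~\ref{c3}.
\qed

\begin{thebibliography}{99}
\bibitem{AHM} Y. Ameur, H. Hedenmalm and N. Makarov, Fluctuations of eigenvalues of random normal matrices, \emph{Duke Math. J.} 159 (2011).
\bibitem{Ber} R. Berman, Determinantal point processes and fermions on complex manifolds: bulk universality, arXiv:0811.3341.
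\bibitem{BB} R. Berman and B. Berndtsson, Convexity of the K-energy on the space of K\"ahler metrics and uniqueness of extremal metrics, \emph{J. Amer. Math. Soc.} 30 (2017).
\bibitem{BBo} R. Berman and S. Boucksom, Growth of balls of holomorphic sections and energy at equilibrium, \emph{Invent. Math.} 181 (2010).
\bibitem{BBEGZ} R. Berman, S. Boucksom, P. Eyssidieux, V. Guedj and A. Zeriahi, K\"ahler--Einstein metrics and the K\"ahler--Ricci flow on log Fano varieties, \emph{J. Reine Angew. Math.} 751 (2019).
\bibitem{BBGZ} R. Berman, S. Boucksom, V. Guedj and A. Zeriahi, A variational approach to complex Monge--Amp\`ere equations, \emph{Publ. Math. IH\'ES} 117 (2013).
\bibitem{BDL} R. Berman, T. Darvas and C. H. Lu, Convexity of the extended K-energy and the large time behavior of the weak Calabi flow, \emph{Geom. Topol.} 21 (2017).
\bibitem{BF} R. Berman and G. Freixas i Montplet, An arithmetic Hilbert--Samuel theorem for singular hermitian line bundles and cusp forms, \emph{Compos. Math.} 150 (2014).
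\bibitem{Bern} B. Berndtsson, Curvature of vector bundles associated to holomorphic fibrations, \emph{Ann. of Math.} 169 (2009).
\bibitem{BD} Z. B\l ocki and T. Darvas, Sharp $C^{1,\bar1}$ estimates in K\"ahler quantization and non-pluripolar Radon measures, arXiv:2602.03111.
\bibitem{Cat} D. Catlin, The Bergman kernel and a theorem of Tian, in \emph{Analysis and geometry in several complex variables}, Birkh\"auser, 1999.
\bibitem{Chen} X. X. Chen, The space of K\"ahler metrics, \emph{J. Differential Geom.} 56 (2000); On the lower bound of the Mabuchi energy and its application, \emph{Int. Math. Res. Not.} (2000).
\bibitem{CC} X. X. Chen and J. Cheng, On the constant scalar curvature K\"ahler metrics (II): existence results, \emph{J. Amer. Math. Soc.} 34 (2021).
\bibitem{DLM} X. Dai, K. Liu and X. Ma, On the asymptotic expansion of Bergman kernel, \emph{J. Differential Geom.} 72 (2006).
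\bibitem{Dar} T. Darvas, The Mabuchi geometry of finite energy classes, \emph{Adv. Math.} 285 (2015).
\bibitem{DLR} T. Darvas, C. H. Lu and Y. A. Rubinstein, Quantization in geometric pluripotential theory, \emph{Comm. Pure Appl. Math.} 73 (2020).
\bibitem{Del} H. Delin, Pointwise estimates for the weighted Bergman projection kernel in $\C^n$, using a weighted $L^2$ estimate for the $\bar\pa$ equation, \emph{Ann. Inst. Fourier} 48 (1998).
\bibitem{Dem} J.-P. Demailly, Estimations $L^2$ pour l'op\'erateur $\bar\pa$ d'un fibr\'e vectoriel holomorphe semi-positif au-dessus d'une vari\'et\'e k\"ahl\'erienne compl\`ete, \emph{Ann. Sci. \'Ecole Norm. Sup.} 15 (1982).
\bibitem{Don} S. K. Donaldson, Scalar curvature and projective embeddings, II, \emph{Q. J. Math.} 56 (2005).
\bibitem{Eum} K. Eum, Partition functions of determinantal point processes on polarized K\"ahler manifolds, arXiv:2503.01524.
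\bibitem{His} T. Hisamoto, Metric entropy of K\"ahler potentials, arXiv:2609.29002.
\bibitem{LS} T. Lebl\'e and S. Serfaty, Fluctuations of two dimensional Coulomb gases, \emph{Geom. Funct. Anal.} 28 (2018).
\bibitem{Li} C. Li, Constant scalar curvature K\"ahler metric and K-energy, arXiv:0910.0421.
\bibitem{Lin} N. Lindholm, Sampling in weighted $L^p$ spaces of entire functions in $\C^n$ and estimates of the Bergman kernel, \emph{J. Funct. Anal.} 182 (2001).
\bibitem{Lu} Z. Lu, On the lower order terms of the asymptotic expansion of Tian--Yau--Zelditch, \emph{Amer. J. Math.} 122 (2000).
\bibitem{MM} X. Ma and G. Marinescu, \emph{Holomorphic Morse inequalities and Bergman kernels}, Birkh\"auser, 2007.
\bibitem{RV} B. Rider and B. Vir\'ag, The noise in the circular law and the Gaussian free field, \emph{Int. Math. Res. Not.} (2007).
\bibitem{Tian} G. Tian, On a set of polarized K\"ahler metrics on algebraic manifolds, \emph{J. Differential Geom.} 32 (1990).
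\bibitem{Xu} H. Xu, A closed formula for the asymptotic expansion of the Bergman kernel, \emph{Comm. Math. Phys.} 314 (2012).
\bibitem{Zel} S. Zelditch, Szeg\H{o} kernels and a theorem of Tian, \emph{Int. Math. Res. Not.} (1998).
\bibitem{Zha} K. Zhang, A quantization proof of the uniform Yau--Tian--Donaldson conjecture, \emph{J. Eur. Math. Soc.} 26 (2024).
\bibitem{Zho} S. Zhou, The asymptotic behaviour of Bergman kernels, arXiv:2112.08893.
\end{thebibliography}

\end{document}
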